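\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\dv}{div}

\title{Infinitely many solutions beyond the Bahri--Lions exponent\\ in ring-shaped domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
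\maketitle

\begin{abstract}
We prove that the Dirichlet problem for $-\Delta u=|u|^{p-1}u+w$ has infinitely many solutions, for every $p>1$, in a class of smooth ring-shaped domains. No symmetry or smallness of $w$ is required. For a given smooth $w$, the class contains the thin collars of any closed hypersurface, except for a set of widths of Hausdorff dimension zero. In almost every annulus the conclusion holds for all smooth $w$ at once, and for all $w\in L^2$ if $n\ge6$ and $p<\frac{n+5}{n+1}$. The proofs do not use the oddness of the nonlinearity.
\end{abstract}

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{P}
-\Delta u=f(u)+w\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
in a smooth bounded domain $\Omega\subset\R^n$, $n\ge2$, where
\[
f(t)=c_+(t^+)^p-c_-(t^-)^p,\qquad p>1,\quad c_\pm>0.
\]
The associated energy is
\[
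E(u)=\int_\Omega\Big(\frac12|\nabla u|^2-\frac{f(u)u}{p+1}-wu\Big)dx .
\]

The main case is $f(u)=|u|^{p-1}u$. If $p$ is subcritical and $w=0$, the evenness of $E$ produces infinitely many solutions \cite{AR}. Bahri and Berestycki \cite{BB}, Struwe \cite{S80} and Rabinowitz \cite{R} showed that this remains true for $w\ne0$ if $p$ is close enough to $1$. Bahri and Lions \cite{BL} and Tanaka \cite{T} reached the range $p<\frac n{n-2}$; see also \cite{BGT}. The Bahri--Lions conjecture asserts the same conclusion for all $p<\frac{n+2}{n-2}$ and all $w\in L^2(\Omega)$.

Much less is known for $p\ge\frac n{n-2}$. Bahri \cite{B} obtained infinitely many solutions for a generic $w$, and radial problems can be treated by one-dimensional methods \cite{S81}. The main theorem of Molle and Passaseo \cite{MP1} covers all subcritical exponents in smooth domains, but it assumes a bound on the distortion of certain optimal partitions, which is verified there only for $n=1$. Their later paper \cite{MP2} gives a positive answer for cubes. The preprint \cite{LL} announces infinitely many solutions for subcritical nonlinearities that are not odd. It requires the right-hand side to be $o(u)$ at $u=0$, which excludes a forcing term.

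Here we pass the exponent $\frac n{n-2}$ in smooth domains, with no unverified hypothesis. We prove the following, for arbitrary $c_\pm>0$.
\begin{itemize}
\item Let $p>1$, let $w$ be smooth, and let $\Omega_\tau$ be the collar of width $\tau$ of any smooth closed hypersurface. For all small $\tau$ outside a set of Hausdorff dimension zero, and for every large $k$, problem \eqref{P} has a solution in $\Omega_\tau$ with exactly $2k$ nodal regions (Corollary \ref{collar}). This is a case of a theorem on monotone families of rings (Theorem \ref{main}).
\item Let $p>1$. For almost every $\tau>1$, problem \eqref{P} has infinitely many solutions in the annulus $\{1<|x|<\tau\}$ for \emph{every} smooth $w$, radial or not (Theorem \ref{ann}(a)).
\item If $n\ge6$ and $p<\frac{n+5}{n+1}$, the same annuli carry infinitely many solutions for \emph{every} $w\in L^2$ (Theorem \ref{ann}(b)). Note that $\frac{n+5}{n+1}>\frac n{n-2}$ for $n\ge6$.
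\end{itemize}
The first two statements cover the whole range of exponents of the conjecture, as well as critical and supercritical ones. We do not prove the conjecture for general domains; see Remark \ref{open}.

As in \cite{MP1}, the solutions have a prescribed nodal structure, but the nodal regions are thin layers instead of deformed cubes. They follow the level sets of a $q$-harmonic function, where $q=\frac{2(p+1)}{p-1}$. We construct approximate solutions of arbitrary order by the modulation method of Whitham and Luke \cite{Lu,W}, adapted to the low regularity of $f$. The linearized operator has many eigenvalues near zero. We show that they all move in the same direction when the ring becomes thicker, so that resonances are rare.

The idea of combining high-order approximation with the motion of eigenvalues is due to Malchiodi and Montenegro \cite{MM}. Pacard, Pacella and Sciunzi \cite{PPS} used it to find a positive solution in thin tubes, and theirs is the closest earlier construction. See also \cite{BCGP} for expanding annular domains, and \cite{AGG} for a fixed number of nodal regions in perturbed annuli. In \cite{AGG,BCGP,PPS} the small parameter comes from the domain. Here the domain is fixed and the small parameter is $1/k$, which is what yields infinitely many solutions of a single problem.

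\section{Infinitely many nodal solutions in rings}

We set
\[
m=\frac2{p-1},\qquad q=2m+2,\qquad\text{so that}\quad mp=m+2,\quad m(p+1)=q.
\]
Let $M$ be a closed connected manifold of dimension $n-1$, let $N=[0,1]\times M$, with points $(s,y)$, and let $I$ be an open interval.

\begin{df}\label{def}
Domains $\Omega_\tau\subset\R^n$, $\tau\in I$, form a \emph{monotone family of rings} if there are diffeomorphisms $X_\tau:N\to\overline\Omega_\tau$, smooth in $(\tau,s,y)$, with the following properties.
\begin{itemize}
\item[(i)] The Euclidean metric pulls back to $\rho^{-2}(ds^2+\gamma)$, where $\rho>0$ and $\gamma=\gamma_{\tau,s}$ is a metric on $M$. Moreover $\Phi_\tau=s\circ X_\tau^{-1}$ is $q$-harmonic: $\dv(|\nabla\Phi_\tau|^{q-2}\nabla\Phi_\tau)=0$.
\item[(ii)] The inverse metric $a=\gamma^{-1}$ has positive definite derivative $\partial_\tau a$ at every point.
\end{itemize}
\end{df}

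Suppose that $\Phi_\tau$ is a smooth family of $q$-harmonic functions without critical points, equal to $0$ and $1$ on the two components of $\partial\Omega_\tau$. Then the flow of $\nabla\Phi_\tau/|\nabla\Phi_\tau|^2$ provides maps $X_\tau$ as in (i), with $\rho=|\nabla\Phi_\tau|$. Examples satisfying (ii) are given in Lemma \ref{examples}.

Fix a monotone family, a compact interval $J\subset I$ and $w\in C^\infty(\R^n)$. The $q$-harmonicity of $\Phi_\tau$ means that the measure $d\nu=\rho^{q-n}dV_\gamma$ on $M$ is independent of $s$. On $N$, the symbols $\nabla$, $\dv$, $\Delta$ will refer to the metric $ds^2+\gamma$ and the measure $ds\,d\nu$. Thus
\begin{equation}\label{s}
|\nabla s|=1,\qquad\Delta s=0 .
\end{equation}
If $u\circ X_\tau=\rho^mv$, then
\[
E(u)=\int_N\Big(\frac12|\nabla v+mv\nabla\log\rho|^2-\frac{f(v)v}{p+1}-gv\Big)ds\,d\nu,
\qquad g=\rho^{-mp}\,w\circ X_\tau .
\]
Hence, with $b=m^2|\nabla\log\rho|^2-m\Delta\log\rho$, problem \eqref{P} in $\Omega_\tau$ is equivalent to
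\begin{equation}\label{PN}
-\Delta v+bv=f(v)+g\quad\text{in }N,\qquad v=0\quad\text{on }\partial N .
\end{equation}

Let $\T=\R/\mathbb Z$. All solutions of $-U''=f(U)$ are periodic, and by homogeneity there is one with minimal period $1$ and $U(0)=0<U'(0)$. It has exactly one zero $t_*$ in $(0,1)$. It is of class $C^3$, and smooth away from its zeros. Put
\[
V=f'(U),\qquad H=-\frac{d^2}{dt^2}-V,\qquad\kappa=\int_0^1U'^2\,dt .
\]
Then $H(mU)=2U''$. The solutions of $Hz=0$ are spanned by $U'$ and by the non-periodic function $Y=tU'+mU$.

Since $f$ need not be smooth at $0$, we work with profiles whose zeros are fixed. Let
\[
\X=\{A\in C^3(\T):A(0)=A(t_*)=0\}.
\]
The map $A\mapsto A/U$ is bounded from $\X$ to $C^2(\T)$. Therefore
\begin{equation}\label{smooth}
A\mapsto f(A)=f(U)(A/U)^p\in C^1(\T),\qquad A\mapsto f'(A)=V\,(A/U)^{p-1}\in C^0(\T)
\end{equation}
are $C^\infty$ maps in a neighbourhood of $U$ in $\X$. Fix $\chi\in C^\infty(\T)$ equal to $0$ near $0$ and to $1$ near $t_*$.

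\begin{lemma}\label{cell}
The map $\Lambda(A,\zeta,\mu)=HA-\zeta H(\chi U')-\mu U'$ is an isomorphism from $\X\times\R^2$ onto $C^1(\T)$.
\end{lemma}

\begin{proof}
The map is bounded, because $VA=pf(U)A/U$ and because $H(\chi U')=-\chi''U'-2\chi'U''$ is smooth. Let $G\in C^1(\T)$. By the Fredholm alternative, there is exactly one $\mu$ for which $HB=G+\mu U'$ has a solution $B\in C^2(\T)$, and exactly one such $B$ has $B(0)=0$. There is then exactly one $\zeta$ for which $A=B+\zeta\chi U'$ vanishes at $t_*$. Since $A\in C^2$ vanishes at $0$ and $t_*$, we have $VA\in C^1$. The equation now gives $A\in C^3$.
\end{proof}

Write $x=(s,y)$. Given smooth maps $\Psi,\zeta:N\to\R$ and $A:N\to\X$, with $\zeta$ small, define
\begin{equation}\label{ansatz}
W(x,t)=A(x,\vartheta)\quad\text{for }t=\vartheta+\zeta(x)\chi(\vartheta),
\qquad v(x)=h^{-m}W\big(x,\Psi(x)/h\big).
\end{equation}
For $\e=h^{m+2}$ we have
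\begin{equation}\label{res}
-\Delta v+bv-f(v)-g=h^{-m-2}\,\cE\big(x,\Psi(x)/h\big),
\end{equation}
where, with $x$-derivatives taken at fixed $t$,
\[
\cE=-|\nabla\Psi|^2W_{tt}-h\,(2\nabla\Psi\cdot\nabla W_t+W_t\Delta\Psi)-h^2(\Delta W-bW)-f(W)-\e g .
\]
Multiplying by $W_t$ and discarding exact $t$-derivatives, we find
\begin{equation}\label{whitham}
\int_0^1\cE\,W_t\,dt=-h\dv\cJ,\qquad\cJ=\int_0^1W_t\,(W_t\nabla\Psi+h\nabla W)\,dt .
\end{equation}
We shall also use the elliptic operator
\[
P=\Delta+2m\,\partial_s^2 ,
\]
which maps $\{\xi\in C^\infty(N):\xi=0\text{ on }\partial N\}$ bijectively onto $C^\infty(N)$.

\begin{lemma}\label{approx}
For every integer $K\ge3$ there are polynomials $\Psi,A,\zeta$ in two variables $(h,\e)$, with coefficients smooth in $(\tau,x)$, such that $\Psi=s$ on $\partial N$,
\begin{equation}\label{h2}
(\Psi,A,\zeta)=(s,U,0)+O(h^2+|\e|),
\end{equation}
and $\|\cE(x,\cdot)\|_{C^1(\T)}\le Ch^K$ on $J\times N$ when $\e=h^{m+2}$ and $h$ is small. Setting $\e=0$ in these polynomials gives the ones that correspond to $w=0$.
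\end{lemma}

\begin{proof}
We treat $h$ and $\e$ as independent, add an unknown $\mu(x)$, and consider the system
\begin{equation}\label{system}
\cE=\mu\,U'(\vartheta),\qquad\dv\cJ=0,\qquad\Psi=s\ \text{ on }\partial N .
\end{equation}
In the variables $(x,\vartheta)$ we have $\partial_t=(1+\zeta\chi')^{-1}\partial_\vartheta$, and the gradient at fixed $t$ is $\nabla-\chi\,(\nabla\zeta)\,\partial_t$. By \eqref{smooth}, $\cE\in C^1(\T)$ and $\dv\cJ$ are therefore smooth functions of $h,\e,\tau,x$, of the unknowns, and of their $x$-derivatives up to order two.

By \eqref{s}, $(\Psi,A,\zeta,\mu)=(s,U,0,0)$ solves \eqref{system} for $h=\e=0$. We extend it to a formal power series solution, by induction on the total degree. For the coefficient $(\dot\Psi,\dot A,\dot\zeta,\dot\mu)$ of a given monomial, the first equation reads
\[
\Lambda(\dot A,\dot\zeta,\dot\mu)-2\dot\Psi_sU''=G_1,
\]
where $G_1$ is determined by terms of lower degree. By Lemma \ref{cell} this means
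\[
(\dot A,\dot\zeta,\dot\mu)=(m\dot\Psi_sU,0,0)+\Lambda^{-1}G_1 .
\]
The corresponding coefficient of $\cJ$ is then $\kappa(\nabla\dot\Psi+2m\dot\Psi_s\nabla s)$ plus known terms. So the second equation takes the form $P\dot\Psi=G_2$, with $G_2$ known and $\dot\Psi=0$ on $\partial N$. This determines the coefficient uniquely, and it is smooth in $(\tau,x)$. For the monomial $h$ we have $G_1=G_2=0$, because $\Delta s=0$ and $U$ is independent of $x$. This proves \eqref{h2}. The last assertion of the lemma follows from uniqueness, since $w$ enters only through $\e g$.

Truncate the series at degree $K$ and put $\e=h^{m+2}$. By Taylor's formula, $\cE-\mu U'=O(h^K)$ in $C^1(\T)$ and $\dv\cJ=O(h^K)$. Since $\int_0^1U'(\vartheta)W_t\,dt\to\kappa$, identity \eqref{whitham} gives $\mu=O(h^K)$.
\end{proof}

From now on $h=1/k$, with $k$ a large integer, and $\e=h^{m+2}$. Positive constants $c,C$ may depend on $J,w,K$, but not on $k$ or $\tau\in J$. Let $v_k$ be the function given by \eqref{ansatz} and Lemma \ref{approx}. It vanishes on $\partial N$, since $k\Psi$ is an integer there. Put
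\[
L_k=-\Delta+b-f'(v_k).
\]

To differentiate $L_k$ in $\tau$, we first straighten the zeros of $v_k$. Let $\sigma=\vartheta/k$, where $\vartheta$ corresponds to $t=k\Psi(x)$. Thus
\[
\Psi(s,y)-h\,\zeta(s,y)\chi(\vartheta)=\sigma,\qquad\vartheta=k\sigma .
\]
Extend the coefficients slightly beyond $N$ and solve the first equation for $s$, treating $\sigma,y,\vartheta,\tau,h,\e$ as independent. The solution $S$ is smooth, and periodic in $\vartheta$. By \eqref{h2}, the functions $S-\sigma$ and $h^{-1}S_\vartheta$ are smooth and are $O(h^2+|\e|)$, together with their derivatives in $\sigma,y,\tau$. Consequently $(\sigma,y)\mapsto(s,y)$ is a diffeomorphism of $N$. Its difference from the identity, and its $\tau$-derivative, are $O(k^{-2})$ in $C^1$. By \eqref{smooth},
\[
f'(v_k)=k^2V(k\sigma)(A/U)^{p-1}=k^2V(k\sigma)+O(1),
\]
and the $\tau$-derivative of this function at fixed $(\sigma,y)$ is $O(1)$.

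Fix a metric on $M$, with volume element $dy$, and write $d\nu=j_\tau(y)\,dy$. Let $\|\cdot\|$ be the norm of $L^2(N,d\sigma\,dy)$, and let $\|\psi\|_k^2=\|\psi\|^2+k^{-2}(\|\psi_\sigma\|^2+\|\nabla_y\psi\|^2)$. For $\psi\in H^1_0(N)$ set
\[
(T\psi)(s,y)=j_\tau(y)^{-1/2}\psi(\sigma,y),\qquad Q_\tau(\psi)=\langle L_kT\psi,T\psi\rangle_{ds\,d\nu}.
\]
The factor $j_\tau^{-1/2}$ contributes only a bounded potential, after an integration by parts on $M$. The preceding estimates therefore give
\begin{equation}\label{Q}
Q_\tau(\psi)=\int_N\big(\psi_\sigma^2-k^2V(k\sigma)\psi^2+a(\nabla_y\psi,\nabla_y\psi)\big)\,d\sigma\,dy+R(\psi,\psi),
\end{equation}
where $a$ is evaluated at $(\tau,\sigma,y)$ and the symmetric form $R$ satisfies
\begin{equation}\label{R}
|R(\psi,\varphi)|+|\partial_\tau R(\psi,\varphi)|\le C\|\psi\|_k\|\varphi\|_k .
\end{equation}
Let $Q^0_\tau$ be the form that corresponds to $w=0$. Replacing $\e=k^{-m-2}$ by $0$ changes the coefficients of the gradient terms by $O(\e)$ and the potential by $O(k^2\e)$. Hence
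\begin{equation}\label{Q0}
|Q_\tau(\psi)-Q^0_\tau(\psi)|\le Ck^{-m}\|\psi\|_k^2 .
\end{equation}

Let $\lambda_1(\tau)\le\lambda_2(\tau)\le\dots$ be the eigenvalues of $Q_\tau$ with respect to $\|\cdot\|^2$. Eigenfunctions are always normalized by $\|\psi\|=1$. By \eqref{Q} and \eqref{R}, those with eigenvalue at most $Ck^2$ have $\|\psi\|_k\le C'$. The next lemma shows that an eigenfunction with a small eigenvalue must oscillate along the layers.

\begin{lemma}\label{osc}
For every $\Gamma>0$ there are $\delta_0\in(0,1)$ and $k_0$ with the following property. If $k\ge k_0$, $\tau\in J$ and $\psi$ is an eigenfunction of $Q_\tau$ with eigenvalue in $[-\delta_0,\delta_0]$, then $\|\nabla_y\psi\|>\Gamma$.
\end{lemma}

\begin{proof}
Otherwise, along a sequence $k\to\infty$, there are $\tau_k\to\bar\tau$ and eigenfunctions $\psi_k$ whose eigenvalues tend to $0$ and which satisfy $\|\nabla_y\psi_k\|\le\Gamma$.

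\emph{Step 1.} We claim that, along a subsequence,
\begin{equation}\label{twoscale}
\|\psi_k-\eta\,U'(k\sigma)\|\to0\quad\text{for some }\eta\in L^2(N)\text{ with }\kappa\|\eta\|^2=1 .
\end{equation}
Let $(e_i)$ be an orthonormal basis of Laplace eigenfunctions on $M$, and write $\psi_k=\sum_i\phi_{k,i}(\sigma)e_i(y)$. The tails of this series are small uniformly in $k$, since $\|\nabla_y\psi_k\|\le\Gamma$. Also $U'(k\sigma)^2\to\kappa$ weakly-$*$ in $L^\infty$. By a diagonal argument it is thus enough to treat $\phi=\phi_{k,i}$ for a fixed $i$.

Test the eigenvalue equation with functions $\xi(\sigma)e_i(y)$. From \eqref{Q} and \eqref{R} we get
\[
-\phi''-k^2V(k\sigma)\phi=F_0+k^{-1}F_1',
\]
with $F_0,F_1$ bounded in $L^2(0,1)$. The homogeneous equation has the solutions
\[
z_1=U'(k\sigma),\qquad z_2=k^{-1}Y(k\sigma)=\sigma U'(k\sigma)+mk^{-1}U(k\sigma).
\]
They are $O(1)$, their derivatives are $O(k)$, and their Wronskian is $(1+m)U'(0)^2$. Define $\alpha,\beta$ by
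\[
(\phi,\ \phi'+k^{-1}F_1)=\alpha\,(z_1,z_1')+\beta\,(z_2,z_2').
\]
Variation of constants gives $|\alpha'|+|\beta'|\le C(|F_0|+|F_1|)$. The boundary conditions give $\alpha(0)=0$ and $\alpha(1)+\beta(1)=0$. So $\alpha$ and $\beta$ are bounded in $H^1(0,1)$ and converge uniformly along a subsequence. Since $\phi=(\alpha+\sigma\beta)U'(k\sigma)+O(1/k)$, the claim follows.

\emph{Step 2.} Let $W_k=W(x,k\Psi)$ and $Z_k=W_t(x,k\Psi)$. Differentiating $\cE$ in $t$, we obtain
\[
L_kZ_k=k^2\cE_t(x,k\Psi)=O(1/k).
\]
Moreover, with $U',U''$ evaluated at $k\sigma$, formulas \eqref{res} and \eqref{h2} give $Z_k=U'+O(k^{-2})$ and
\begin{gather*}
L_kW_k=-(p-1)k^2f(W_k)+O(1)=(p-1)k^2U''+O(1),\\
\nabla Z_k=kU''\nabla s+O(1/k),\qquad\nabla W_k=kU'\nabla s+O(1/k).
\end{gather*}
Let $\xi\in C^\infty(N)$ vanish on $\partial N$. Then $\varphi_k=\xi Z_k+mk^{-1}\xi_sW_k$ also vanishes on $\partial N$. Since $m(p-1)=2$,
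\begin{align*}
L_k\varphi_k&=-2k\xi_sU''-U'\Delta\xi+2k\xi_sU''-2m\xi_{ss}U'+O(1/k)\\
&=-(P\xi)\,U'(k\sigma)+O(1/k).
\end{align*}
On the other hand $\langle L_k\varphi_k,T\psi_k\rangle=Q_{\tau_k}(T^{-1}\varphi_k,\psi_k)\to0$, because the eigenvalues tend to $0$ and $\varphi_k$ is bounded. With \eqref{twoscale} this yields, at $\tau=\bar\tau$,
\[
\int_N\eta\,(P\xi)\,j_{\bar\tau}^{1/2}\,d\sigma\,dy=0 .
\]
As $P\xi$ is an arbitrary smooth function, $\eta=0$. This contradicts \eqref{twoscale}.
\end{proof}

\begin{lemma}\label{kato}
Let $\ell>0$. For $k$ large, the set
\[
B_k=\{\tau\in J:\ \min_i|\lambda_i(\tau)|\le k^{-\ell}\}
\]
is covered by at most $Ck^n$ intervals of length $2k^{-\ell}$.
\end{lemma}

\begin{proof}
By the min-max principle, each $\lambda_i$ is Lipschitz in $\tau$. At a point of differentiability we have $\lambda_i'=\partial_\tau Q_\tau(\psi)$ for some corresponding eigenfunction $\psi$. Indeed, as $\tilde\tau\to\tau$, eigenfunctions $\tilde\psi$ for $\lambda_i(\tilde\tau)$ subconverge weakly in $H^1_0$ to such a $\psi$, and
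\[
(\lambda_i(\tilde\tau)-\lambda_i(\tau))\,(\tilde\psi,\psi)_{L^2}=(Q_{\tilde\tau}-Q_\tau)(\tilde\psi,\psi).
\]
By \eqref{Q}, \eqref{R} and Definition \ref{def}(ii),
\begin{equation}\label{speed}
\lambda_i'\ge c\|\nabla_y\psi\|^2-C\|\psi\|_k^2 .
\end{equation}
Apply Lemma \ref{osc} with $\Gamma$ large. We find that $\lambda_i'\ge1$ almost everywhere on $\{|\lambda_i|\le\delta_0\}$, so the truncation of $\lambda_i$ to $[-\delta_0,\delta_0]$ is nondecreasing. If $k^{-\ell}<\delta_0$, it follows that $\{|\lambda_i|\le k^{-\ell}\}$ is an interval of length at most $2k^{-\ell}$. Finally, \eqref{Q}, \eqref{R} and Weyl's law give $\lambda_i\ge c\,i^{2/n}-Ck^2$. So at most $Ck^n$ of these intervals are nonempty.
\end{proof}

\begin{prop}\label{exact}
For every $\ell>0$ there is $K=K(\ell,n,p)>m+3$ with the following property. If $v_k$ and $B_k$ are constructed with this $K$, $k$ is large and $\tau\in J\setminus B_k$, then \eqref{PN} has a classical solution $v$ with $\|v-v_k\|_{C^1(N)}\le1$.
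\end{prop}

\begin{proof}
The operator associated with $Q_\tau$ is $T^*L_kT$, and $T^{\pm1}$ are uniformly bounded in $L^2$. Thus $\|L_k^{-1}\|_{L^2\to L^2}\le Ck^\ell$. If $L_k\phi=G$ with $\phi=0$ on $\partial N$, then $\|\phi\|_{W^{2,r}}\le C_r(\|G\|_\infty+k^2\|\phi\|_{L^r})$. Using this at most $n$ times, together with the Sobolev embeddings, we get
\[
\|L_k^{-1}G\|_{C^1}\le Ck^{\ell'}\|G\|_\infty,\qquad\ell'=\ell+2n .
\]
The function $v_k+\phi$ solves \eqref{PN} if
\begin{equation}\label{fix}
\phi=L_k^{-1}\big(f(v_k+\phi)-f(v_k)-f'(v_k)\phi-k^{m+2}\cE(x,k\Psi)\big).
\end{equation}
Let $\theta=\min\{1,p-1\}$. Since $|v_k|\le Ck^m$, we have $|f'(v_k+\phi)-f'(v_k)|\le Ck^2|\phi|^\theta$ for $|\phi|\le1$. Choose $K$ with $\theta(K-\ell'-m-3)>\ell'+2$, and put $r_k=k^{\ell'+m+3-K}$.

On the ball of radius $r_k$ in $C^1(N)$, the right-hand side of \eqref{fix} has Lipschitz constant $Ck^{\ell'+2}r_k^\theta\to0$. Its value at $\phi=0$ has norm at most $Cr_k/k$. So it has a fixed point in this ball, and Schauder theory shows that $v_k+\phi$ is a classical solution.
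\end{proof}

We are ready for the first multiplicity theorem.

\begin{teo}\label{main}
Let $n\ge2$, $p>1$, $c_\pm>0$ and $w\in C^\infty(\R^n)$, and let $(\Omega_\tau)_{\tau\in I}$ be a monotone family of rings. There is a set $\cZ\subset I$ of Hausdorff dimension zero such that, for $\tau\in I\setminus\cZ$, problem \eqref{P} has infinitely many classical solutions in $\Omega_\tau$. More precisely, for every large $k$ there is a solution $u_k$ with exactly $2k$ nodal regions, and
\[
\lim_{k\to\infty}\frac{E(u_k)}{k^q}=\Big(\frac12-\frac1{p+1}\Big)\kappa\int_{\Omega_\tau}|\nabla\Phi_\tau|^q\,dx>0 .
\]
\end{teo}

\begin{proof}
It suffices to work in a compact interval $J\subset I$. For $\ell\in\mathbb N$, let $B_k^\ell$ be the set of Lemma \ref{kato} with $K=K(\ell,n,p)$. The series $\sum_kk^{n-\ell d}$ converges for $d>(n+1)/\ell$. So $\limsup_kB_k^\ell$ has Hausdorff dimension at most $(n+1)/\ell$, and
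\[
\cZ=\bigcap_\ell\limsup_kB_k^\ell
\]
has dimension zero.

If $\tau\in J\setminus\cZ$, there is $\ell$ such that $\tau\notin B_k^\ell$ for all large $k$. Proposition \ref{exact} then gives solutions $v$ of \eqref{PN} such that, uniformly on $N$,
\[
k^{-m}v-U(ks)\to0,\qquad k^{-m-1}\nabla v-U'(ks)\nabla s\to0 .
\]
The zeros of $U$ are simple. Hence the zero set of $v$ consists of $2k+1$ disjoint graphs over $M$, two of which form $\partial N$. The limit of the energy follows from $\int_0^1f(U)U\,dt=\kappa$ and $\nu(M)=\int_{\Omega_\tau}|\nabla\Phi_\tau|^q\,dx$.
\end{proof}

It remains to exhibit monotone families.

\begin{lemma}\label{examples}
For every $p>1$ the following are monotone families of rings.
\begin{itemize}
\item[(a)] The annuli $\Omega_\tau=\{1<|x|<\tau\}$, $\tau>1$.
\item[(b)] The collars $\Omega_\tau=\{y+t\,\mathbf n(y):y\in\Sigma,\ 0<t<\tau\}$, $0<\tau<\tau_0(\Sigma,p)$. Here $\Sigma\subset\R^n$ is any smooth closed connected embedded hypersurface and $\mathbf n$ is a unit normal field.
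\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\beta=\frac{q-n}{q-1}$ and $D(r)=\int_1^rt^{\beta-1}dt$. Then $\Phi_\tau=D(|x|)/D(\tau)$ is $q$-harmonic. The metric $\gamma$ is $(\rho|x|)^2$ times the metric of $S^{n-1}$, and
\[
\rho|x|=\frac{|x|^\beta}{D(\tau)}=\beta s+\frac1{D(\tau)}
\]
has negative $\tau$-derivative.

(b) Use the coordinates $y+\tau r\,\mathbf n(y)$, with $(r,y)\in N=[0,1]\times\Sigma$. The Euclidean metric is $\tau^2dr^2+\mathbf g_{\tau r}$, where $\mathbf g_t$ is the metric of the parallel hypersurface at distance $t$. Let $\omega_t$ be its volume density with respect to $\mathbf g_0$. The $q$-Laplace equation becomes
\[
\cF_\tau(\Phi):=\partial_r\big(\omega_{\tau r}G^m\Phi_r\big)+\tau^2\dv_\Sigma\big(\omega_{\tau r}G^m\,\mathbf g_{\tau r}^{-1}d_y\Phi\big)=0,
\qquad G=\Phi_r^2+\tau^2|d_y\Phi|^2_{\mathbf g_{\tau r}} .
\]
For $\tau=0$ it has the solution $\Phi=r$, with linearization $(q-1)\partial_r^2$. Solving order by order, we find smooth $\phi_1,\dots,\phi_4$ vanishing on $\partial N$ such that $\tilde\Phi_\tau=r+\sum_i\tau^i\phi_i$ makes $\cF_\tau(\tilde\Phi_\tau)$ equal to $\tau^5$ times a smooth function of $(\tau,r,y)$.

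Now use the H\"older norms of the stretched metric $dr^2+\tau^{-2}\mathbf g_0$. Near $\Phi=r$, the maps $\cF_\tau$ and $\tau\partial_\tau\cF_\tau$ are smooth from $C^{4,1/2}$ to $C^{2,1/2}$, with bounds independent of $\tau$. The linearization of $\cF_\tau$ at $\tilde\Phi_\tau$ is an $O(\tau)$ perturbation of $(q-1)\partial_r^2+\tau^2\Delta_\Sigma$. The Dirichlet inverse of the latter is uniformly bounded, by comparison with $r(1-r)$ and local Schauder estimates. The implicit function theorem thus gives an exact solution $\Phi_\tau=\tilde\Phi_\tau+O(\tau^5)$, smooth in all variables for small $\tau>0$. Differentiating the equation in $\tau$ gives $\partial_\tau(\Phi_\tau-\tilde\Phi_\tau)=O(\tau^4)$.

In the unstretched norms each $y$-derivative costs a factor $\tau^{-1}$. So $\Phi_\tau=r+O(\tau)$ and $\partial_\tau\Phi_\tau=O(1)$ in $C^4(N)$. In particular $\Phi_\tau$ has no critical points. The Euclidean field
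\[
\frac{\nabla\Phi_\tau}{|\nabla\Phi_\tau|^2}=G^{-1}\big(\partial_r\Phi_\tau\,\partial_r+\tau^2\mathbf g_{\tau r}^{-1}d_y\Phi_\tau\big)
\]
equals $\partial_r+O(\tau)$ in $C^3$, with bounded $\tau$-derivative. The metric $\tau^2\gamma$ is the pull-back of $G\,(\tau^2dr^2+\mathbf g_{\tau r})$ to $\Sigma$ by the flow of this field. Hence $\tau^2\gamma=\mathbf g_0+O(\tau)$, with bounded $\tau$-derivative. It follows that $\partial_\tau a=2\tau\,(\mathbf g_0^{-1}+O(\tau))$, which is positive definite for small $\tau$.
\end{proof}

Theorem \ref{main} and Lemma \ref{examples} give the following.

\begin{cor}\label{collar}
Let $n\ge2$, $p>1$, $c_\pm>0$ and $w\in C^\infty(\R^n)$, and let $\Sigma$ be a smooth closed connected embedded hypersurface. For all $\tau\in(0,\tau_0(\Sigma,p))$ outside a set of Hausdorff dimension zero, problem \eqref{P} has infinitely many classical solutions in the collar of $\Sigma$ of width $\tau$. For every large $k$, one of them has exactly $2k$ nodal regions. The same holds in the annuli $\{1<|x|<\tau\}$, for all $\tau>1$ outside a set of Hausdorff dimension zero.
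\end{cor}

\section{Infinitely many solutions for all forcing terms in annuli}

The exceptional set of Theorem \ref{main} depends on $w$. We now remove this dependence for the annuli $\Omega_\tau=\{1<|x|<\tau\}$, and treat data in $L^2$.

Take $M=S^{n-1}$ with its standard metric, a compact interval $J\subset(1,\infty)$, and $K=K(1,n,p)$. Let $v_k^0$ be the approximate solution for $w=0$. It is radial, by the uniqueness in the proof of Lemma \ref{approx}. So $Q^0_\tau$ splits according to the degree $l$ of spherical harmonics in $y$. Let $\lambda_{1,l}\le\lambda_{2,l}\le\dots$ be the eigenvalues of the one-dimensional form of degree $l$, and put
\[
d_l=d_l(k,\tau)=\min_i|\lambda_{i,l}| .
\]
By \eqref{Q} and \eqref{R}, there is $C_1$ such that
\begin{equation}\label{coercive}
Q^0_\tau(\psi)\ge ck^2\|\psi\|_k^2\quad\text{if $\psi$ contains only degrees }l>C_1k .
\end{equation}

\begin{lemma}\label{gap}
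For almost every $\tau\in J$ there are infinitely many $k$ such that
\begin{equation}\label{good}
\sum_{l\le C_1k}\frac1{d_l}\le(\log k)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Consider the form $\mathfrak h(\phi)=\int_0^1(\phi'^2-k^2V(k\sigma)\phi^2)\,d\sigma$ on $H^1_0(0,1)$. The restrictions of $U(k\sigma)$ to its $2k$ nodal intervals span a space on which $\mathfrak h(\phi)\le-ck^2\|\phi\|^2$, since $HU=-(p-1)f(U)$. On the other hand, $U'(k\sigma)$ solves the homogeneous equation and has $2k$ zeros. By Sturm's comparison theorem, $\mathfrak h\ge0$ on the functions vanishing at these zeros, which form a subspace of codimension $2k$.

Combine \eqref{Q} and \eqref{R} with $\|\phi'\|^2\le\mathfrak h(\phi)+Ck^2\|\phi\|^2$. For large $k$, the min-max principle gives
\begin{equation}\label{bands}
\lambda_{2k,l}\le-ck^2+Cl^2,\qquad\lambda_{2k+1,l}\ge cl^2-C .
\end{equation}
So there are $l_0$ and $c_1>0$ such that $d_l\ge cl^2$ for $l_0\le l\le c_1k$. For $l<l_0$, Lemma \ref{osc} gives $d_l\ge\delta_0$. Hence $\sum_{l\le c_1k}d_l^{-1}\le C$ for all $\tau\in J$.

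Let $c_1k<l\le C_1k$. By \eqref{bands}, $\lambda_{i,l}>k$ for $i>2k$. For $i\le2k$ we have $\lambda_{i,l}\le Ck^2$, and the argument for \eqref{speed} gives $\lambda_{i,l}'\ge ck^2$ almost everywhere. Therefore
\[
|\{\tau\in J:d_l\le\delta\}|\le C\delta/k\qquad\text{for }0<\delta\le k .
\]
The set where $d_l<1/k$ for one of these $l$ thus has measure at most $C/k$. Moreover
\[
\int_{\{d_l\ge1/k\}}\frac{d\tau}{d_l}\le\frac{|J|}k+\int_{1/k}^k\frac C{kt}\,dt\le\frac{C\log k}k .
\]
Summing over $l$ and using Chebyshev's inequality, we see that \eqref{good} fails on a set of measure at most $C/\log k$. So the set of $\tau$ for which it fails for all large $k$ is null.
\end{proof}

We also need Sogge's estimate \cite{So}. If $n\ge3$ and $\frac{2n}{n-2}\le r\le\infty$, every spherical harmonic $e$ of degree $l$ on $S^{n-1}$ satisfies
\begin{equation}\label{sogge}
\|e\|_{L^r}\le C(1+l)^{(n-1)(\frac12-\frac1r)-\frac12}\|e\|_{L^2}.
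\end{equation}

\begin{teo}\label{ann}
Let $n\ge2$, $p>1$ and $c_\pm>0$. For almost every $\tau>1$, the annulus $\Omega=\{1<|x|<\tau\}$ has the following properties.
\begin{itemize}
\item[(a)] For every $w\in C^\infty(\overline\Omega)$, problem \eqref{P} has infinitely many classical solutions.
\item[(b)] If $n\ge6$ and $p<\frac{n+5}{n+1}$, then for every $w\in L^2(\Omega)$ problem \eqref{P} has an unbounded sequence of weak solutions in $H^1_0(\Omega)$.
\end{itemize}
\end{teo}

\begin{proof}
Fix $\tau$ as in Lemma \ref{gap}, and let $k\to\infty$ along the integers satisfying \eqref{good}. These choices do not involve $w$.

(a) Extend $w$ smoothly to $\R^n$. By \eqref{good} and \eqref{coercive}, all eigenvalues $\lambda_i^0$ of $Q^0_\tau$ satisfy $|\lambda_i^0|\ge(\log k)^{-2}$. Since $\|\psi\|_k^2\le C(k^{-2}Q^0_\tau(\psi)+C\|\psi\|^2)$, estimate \eqref{Q0} and the min-max principle give
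\[
|\lambda_i-\lambda_i^0|\le Ck^{-m}(1+k^{-2}|\lambda_i^0|).
\]
Thus $\min_i|\lambda_i|>1/k$ for large $k$, and Proposition \ref{exact} applies with $\ell=1$. The resulting solutions have supremum norm of order $k^m$.

(b) The hypothesis on $p$ is equivalent to $q>n+3$. It implies that $p<2$ and that $p$ is subcritical.

\emph{Rescaling.} Let $S_k$ be the sphere of radius $k$ and $N_k=(0,k)\times S_k$. Let $\cH=H^1_0(N_k)$, with the full $H^1$ norm. It embeds in $L^{p+1}$ uniformly in $k$. Put $z(t)=k^{-m}v_k^0(t/k)$ and write
\[
k^{-m}v(t/k,y/k)=z(t)+\phi(t,y).
\]
Then \eqref{PN} becomes
\begin{equation}\label{scaled}
\cL\phi=G_k+\cN(\phi),\qquad\cN(\phi)=f(z+\phi)-f(z)-f'(z)\phi ,
\end{equation}
where $\cL$ is the rescaling of $k^{-2}(-\Delta+b-f'(v_k^0))$. The term $G_k$ is the rescaling of $k^{-m-2}$ times the difference between $g$ and the residual of $v_k^0$. This residual is bounded, since $K>m+3$. So
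\begin{equation}\label{G}
\|G_k\|_{\cH^*}\le\|G_k\|_{L^2(N_k)}\le Ck^{\frac n2-m-2}=Ck^{\frac{n-q-2}2}.
\end{equation}

\emph{Linear estimates.} Let $\varpi=|z|^{p-2}$. The function $|z|$ is comparable to $|U(\vartheta)|$, and $t\mapsto\vartheta$ is uniformly bi-Lipschitz. As $p>1$, the integrals of $\varpi$ over unit intervals are uniformly bounded. Apply the one-dimensional Sobolev inequality on these intervals to $t\mapsto\|\psi(t,\cdot)\|_{L^2(S_k)}$. We obtain
\begin{equation}\label{weight}
\int_0^k\varpi(t)\,\|\psi(t,\cdot)\|_{L^2(S_k)}^r\,dt\le C\|\psi\|_\cH^r,\qquad r=2,3 .
\end{equation}
In particular $\cH\subset L^2(\varpi)$ uniformly in $k$.

Let $\cB=L^3(\varpi)\cap L^\infty(N_k)$, with the sum of the two norms. Let $\Pi_l$ be the projection onto degree $l$, and let $\Pi=\sum_{l\le C_1k}\Pi_l$. Since $n\ge6$, estimate \eqref{sogge} holds for $r=3$ and $r=\infty$. On $S_k$, and for $l\le C_1k$, it gives $\|e\|_{L^r}\le Ck^{-1/2}\|e\|_{L^2}$. With \eqref{weight} and the bound $\sup_t\|\psi(t,\cdot)\|_{L^2}\le C\|\psi\|_\cH$, this yields
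\begin{equation}\label{proj}
\|\Pi_l\psi\|_\cB\le Ck^{-1/2}\|\psi\|_\cH,\qquad l\le C_1k .
\end{equation}
For $G\in\cH^*$ set $\|G\|_*=\sup\{\langle G,\xi\rangle:\xi\in\cH\cap\cB,\ \|\xi\|_\cB\le1\}$. By duality, \eqref{proj} gives $\|\Pi_lG\|_{\cH^*}\le Ck^{-1/2}\|G\|_*$.

In degree $l$, the inverse of $\cL$ has $L^2$ norm at most $Ck^2/d_l$. Since $\cL+C$ is uniformly coercive on $\cH$, it follows that $\|\cL^{-1}\Pi_l\|_{\cH^*\to\cH}\le C(1+k^2/d_l)$. Summing over $l$, and using \eqref{good} and \eqref{coercive}, we get
\begin{equation}\label{lin}
\begin{aligned}
\|\cL^{-1}\Pi G\|_\cB&\le C(\log k)^2\min\big\{k^{3/2}\|G\|_{\cH^*},\ k\|G\|_*\big\},\\
\|\cL^{-1}(1-\Pi)G\|_\cH&\le C\|G\|_{\cH^*}.
\end{aligned}
\end{equation}

\emph{Nonlinear estimates.} Since $1<p<2$, considering separately the cases $|\phi|\le|z|/2$ and $|\phi|>|z|/2$ gives
\[
|f'(z+\phi)-f'(z)|\le C\,\Theta(\phi),\qquad\Theta(\phi)=\min\{\varpi|\phi|,\ |\phi|^{p-1}\},
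\]
and $\Theta$ is subadditive. Consider $\int\Theta(\phi)|\psi||\xi|$, where each of $\phi,\psi,\xi$ is measured either in $\cB$ or in $\cH$.

If at least one of them is in $\cB$, we use $\Theta(\phi)\le\varpi|\phi|$ and H\"older's inequality with weight $\varpi$. The exponents are $(3,3,3)$, $(4,4,2)$ or $(\infty,2,2)$, according as three, two or one of the functions lie in $\cB$. The integral is then at most $C$ times the product of the three norms. If all three lie in $\cH$, we use $\Theta(\phi)\le|\phi|^{p-1}$ and obtain the bound $C\|\phi\|_\cH^{p-1}\|\psi\|_\cH\|\xi\|_\cH$.

Now take two pairs $(\phi_1,\phi_2)$ and $(\phi_1',\phi_2')$ in the ball of radius $r\le1$ of $\cB\times\cH$, at distance $\delta$ from each other. Write $\phi=\phi_1+\phi_2$ and $\phi'=\phi_1'+\phi_2'$. Integrating $\cN'$ along the segment between them, we conclude that
\begin{equation}\label{nonlin}
\|\cN(\phi)-\cN(\phi')\|_*\le Cr\delta,\qquad\|\cN(\phi)-\cN(\phi')\|_{\cH^*}\le Cr^{p-1}\delta .
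\end{equation}

\emph{Conclusion.} On the ball of radius $r=k^{(n+1-q)/2}(\log k)^3$ in $\cB\times\cH$, consider the map
\[
(\phi_1,\phi_2)\mapsto\big(\cL^{-1}\Pi G,\ \cL^{-1}(1-\Pi)G\big),\qquad G=G_k+\cN(\phi_1+\phi_2).
\]
By \eqref{G} and \eqref{lin}, the image of $0$ has norm at most $Cr/\log k$. By \eqref{lin} and \eqref{nonlin}, the Lipschitz constant is at most
\[
C\big(rk(\log k)^2+r^{p-1}\big)=C\big(k^{(n+3-q)/2}(\log k)^5+r^{p-1}\big),
\]
which tends to $0$ because $q>n+3$. So there is a fixed point. Both of its components lie in $\cH$, and $\phi=\phi_1+\phi_2$ solves \eqref{scaled}.

Finally, $\|\phi\|_{L^2(N_k)}\le Crk^{n/2}$, whereas $\|z\|_{L^2(N_k)}\ge ck^{n/2}$. Hence the corresponding solutions of \eqref{P} satisfy $\|u_k\|_{L^2(\Omega)}\ge ck^m\to\infty$.
\end{proof}

\section{Final remarks}

\begin{rem}
Monotonicity is an open condition. Let $(\Omega_\tau)$ be a monotone family, let $J\subset I$ be a compact interval, and let $\Xi$ be a smooth diffeomorphism of $\R^n$ close enough to the identity in $C^5$. Since $\nabla\Phi_\tau\ne0$, the linearized $q$-Laplace operator is uniformly elliptic and invertible. By the implicit function theorem, the pull-backs to $N$ of $\Phi_\tau$, and their $\tau$-derivatives, change little in $C^3$ when $\Omega_\tau$ is replaced by $\Xi(\Omega_\tau)$. So the domains $\Xi(\Omega_\tau)$, for $\tau$ in the interior of $J$, again form a monotone family. Theorem \ref{main} therefore applies also to thick rings without any symmetry, such as small deformations of annuli of arbitrary ratio.
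\end{rem}

\begin{rem}\label{open}
Our results fall short of the Bahri--Lions conjecture in three respects.

First, the construction needs a $q$-harmonic function without critical points that is constant on each boundary component. This forces the domain to be a ring and excludes, for instance, the ball.

Second, we do not know whether the exceptional sets of parameters are empty. We discard them only because we lack a lower bound for the linearized operator there.

Third, for data that are merely in $L^2$, Theorem \ref{ann} leaves open the exponents $\frac{n+5}{n+1}\le p<\frac{n+2}{n-2}$ when $n\ge6$, and it does not improve on \cite{BL,T} when $n\le5$.
\end{rem}

\end{document}
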